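\documentclass[leqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Conformal curves at singular points]{Normal form and optimal regularity of conformal curves at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at each singular point, a conformal curve of dimension $n\ge3$ between Riemannian manifolds is asymptotic at a power rate to a unique homogeneous map. The same holds for weakly conformal $n$-harmonic maps. We deduce that conformal curves have $\sqrt{2n/(n-1)}$ derivatives in the H\"older scale when $n$ is even, and $\sqrt{3(n+1)/(n-1)}$ when $n$ is odd. These exponents are optimal for $n=3$, $n=4$, and all large $n$; for large $n$ we construct new constant-coefficient calibrations. We also bound the number of singular points by the growth of the differential.
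\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
Near a singular point, a holomorphic curve is modelled on a monomial $z\mapsto az^k$, and by Hartman and Wintner \cite{HW} conformal harmonic surfaces behave in the same way. In dimensions $n\ge3$, Ikonen \cite{Iko} recently proved that conformal curves between Euclidean spaces have discrete singular sets. Iliashenko \cite{Ili} extended this to Riemannian manifolds and to weakly conformal $n$-harmonic maps. We strengthen discreteness to a normal form, in which the integers $k$ are replaced by
\[
\gamma_\ell=\Big(\frac{\ell(\ell+n-2)}{n-1}\Big)^{1/2}.
\]

\begin{theorem}[Normal form]\label{thm-normal}
Let $n\ge3$ and let $F\colon M^n\to N$ be a non-constant conformal curve or weakly conformal $n$-harmonic map. Then its singular set is discrete. Moreover, for every singular point $p$ there are $\varepsilon>0$, a unique integer $\ell\geq2$, and a unique cone $G\colon T_pM\to T_{F(p)}N$ of order $\ell$ such that, in normal coordinates at $p$ and $F(p)$,
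\[
|D^j(F-G)(x)|\le C_j|x|^{\gamma_\ell+\varepsilon-j}\qquad\text{for all $j\ge0$ and small $x\ne0$.}
\]
If $F$ is a conformal curve, then $n(\ell-1)$ is even.
\end{theorem}

Here $(M,g)$ and $(N,g_N)$ are smooth Riemannian manifolds and $M$ is connected. A map $F\in C^1(M,N)$ is \emph{weakly conformal} if $F^*g_N=\lambda^2g$ for a function $\lambda\ge0$. Its \emph{singular set} is $S_F=\{\lambda=0\}$, and $U_F=M\setminus S_F$. Such a map is \emph{$n$-harmonic} if it is a critical point of $\int|DF|^n$. It is a \emph{conformal curve} if $M$ is oriented and $F^*\omega=\lambda^n\mathrm{vol}_g$ for a smooth $n$-form $\omega$ on $N$ of comass at most one. We do not require $d\omega=0$. This notion goes back to Smith \cite{Smi} and Pankka \cite{Pan}.

A \emph{cone of order $\ell$} is a map $G(rv)=r^{\gamma_\ell}h(v)$, $r\ge0$, $v\in\S^{n-1}$, such that the components of $h$ are spherical harmonics of degree $\ell$, $|h|$ is a positive constant, and $h^*g_{euc}=\gamma_\ell^2|h|^2g_{\S^{n-1}}$. Thus $h$ is a homothetic minimal immersion into a sphere, as studied in \cite{Tak,dCW}. We call the integer $\ell$ in Theorem~\ref{thm-normal} the \emph{order} of $p$.

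The discreteness assertion is due to \cite{Iko,Ili}; we reprove it along the way. In the Euclidean setting with constant $\omega$, Ikonen also showed that blow-ups converge to cones along subsequences \cite[Theorem~1.10]{Iko}. The arguments of \cite{Ili} are potential-theoretic and do not give an expansion. The new points are the uniqueness of $G$, the rate, the parity condition, and the validity of all this on manifolds.

The normal form determines the regularity of these maps. For $\sigma>1$ we write $\cC^\sigma=C^{k,\sigma-k}$, where $k=\lceil\sigma\rceil-1$, and we set
\[
\sigma_n=\gamma_2=\sqrt{\frac{2n}{n-1}}\quad\text{for even $n$},\qquad
\sigma_n=\gamma_3=\sqrt{\frac{3(n+1)}{n-1}}\quad\text{for odd $n$}.
\]

\begin{theorem}[Regularity]\label{thm-reg}
Let $n\ge3$.
\begin{enumerate}
\item Weakly conformal $n$-harmonic maps are locally in $\cC^{\gamma_2}$, and conformal curves are locally in $\cC^{\sigma_n}$.
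\item Near a singular point of order $\ell$, the map is in $\cC^{\gamma_\ell}$. It is neither in $C^{\lceil\gamma_\ell\rceil}$ nor in $\cC^\sigma$ for any $\sigma>\gamma_\ell$.
\item If $F\colon\R^n\supset B(0,2)\to\R^m$ is weakly conformal and $n$-harmonic, then
\[
\|F-F(0)\|_{\cC^\sigma(B(0,1))}\le C(n,m)\sup_{B(0,2)}|DF|
\]
for $\sigma=\gamma_2$. If $F$ is a conformal curve for a constant-coefficient calibration, this holds for $\sigma=\sigma_n$.
\end{enumerate}
\end{theorem}

For instance, every three-dimensional conformal curve is in $C^{2,\sqrt6-2}_{loc}$. Previously, $C^{1,\alpha}$-regularity was known for an unspecified $\alpha>0$. Part (2) is a precise form of the fact that smooth non-constant maps in either class are immersions \cite[Theorem~B]{Ili}.

Singular conformal curves were constructed in \cite[Theorem~1.4]{Iko} for $n=3,4$, and we know of no earlier example with $n\geq5$. Let $G_\ell$ be the \emph{standard cone}, for which the components of $h$ form an orthogonal basis of the spherical harmonics of degree $\ell$, all of the same norm.

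\begin{theorem}[Sharpness]\label{thm-sharp}
\leavevmode
\begin{enumerate}
\item For all $n\ge3$ and $\ell\geq2$, the map $G_\ell$ is weakly conformal and $n$-harmonic. Hence the exponent $\gamma_2$ in Theorem~\ref{thm-reg} is optimal in every dimension.
\item For each $\ell\ge2$ there is $n_0(\ell)$ such that, for $n\ge n_0(\ell)$, the map $G_\ell$ is a conformal curve for some constant-coefficient calibration if and only if $n(\ell-1)$ is even.
\item The exponent $\sigma_n$ is optimal for $n=3$, $n=4$, and all sufficiently large $n$, even for entire curves and constant-coefficient calibrations.
\end{enumerate}
\end{theorem}

The cones over the Veronese embeddings ($\ell=2$) have been studied as area-minimizers by methods that do not produce constant-coefficient calibrations; see \cite{JC} and its references.

Finally, we make discreteness quantitative. For a singular point $p$ of order $\ell$, let $\cN_F(p)=\gamma_\ell-1$. This agrees with the pointwise frequency of \cite{Iko}.

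\begin{theorem}[Counting singular points]\label{thm-count}
Let $n\geq3$ and let $F\colon\R^n\supset\Omega\to\R^m$ be non-constant, weakly conformal, and $n$-harmonic.
\begin{enumerate}
\item If $\overline B(x,10r)\subset\Omega$, then
\[
\sum_{p\in S_F\cap B(x,r)}\cN_F(p)^{n-1}\le C(n)\Big(\log\frac{\sup_{B(x,10r)}|DF|}{\sup_{B(x,r)}|DF|}\Big)^{n-1}.
\]
\item If $\Omega=\R^n$ and $|DF(x)|=O(|x|^b)$ at infinity, with $b\geq0$, then
\[
\sum_{p\in S_F}\cN_F(p)^{n-1}\le b^{n-1}.
\]
\end{enumerate}
\end{theorem}

Equality holds in (2) for every cone, with $b=\gamma_\ell-1$. In particular, if $F$ in (2) is a conformal curve, it has at most $(b/(\sigma_n-1))^{n-1}$ singular points.

Two questions remain open. We do not prove that $\sigma_n$ is optimal for conformal curves in the finitely many dimensions left out of Theorem~\ref{thm-sharp}~(3). We also do not know whether a non-constant conformal curve between Euclidean spaces can have more than one singular point.

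\subsection{Outline of the manuscript}
Section~\ref{sec-prel} collects the equations. As in \cite{Ili}, the starting point is the upper Ricci bound given by the Gauss equation. In Section~\ref{sec-blow} we derive from it a three-spheres theorem and classify blow-ups by the maximum principle.

Section~\ref{sec-freq} contains the key estimate for Theorems~\ref{thm-normal} and~\ref{thm-reg}: the distance from Ikonen's frequency to $\gamma_\ell-1$ is bounded by the derivative of the frequency with respect to $\log r$. This is a \L ojasiewicz-type inequality with the best exponent. Its use follows the pattern of Allard--Almgren \cite{AA} and Simon \cite{Sim}, but it yields a power rate without any integrability assumption on the cone.

In Section~\ref{sec-cal} we show that, in high dimensions, the average of the tangent planes of $G_\ell$ is a multiple of a calibration. For invariant forms as a source of calibrations, compare \cite{GMZ,GMM}. The main theorems are proved in Section~\ref{sec-proofs}.

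\section{Preliminaries}\label{sec-prel}
\subsection{Standard notation}
Throughout, $n\ge3$ and $\S=\S^{n-1}$. Unless we say otherwise, spheres carry the uniform probability measure, and $\|\cdot\|_p$ is the corresponding $L^p$-norm. Tensors carry the Hilbert--Schmidt norm. The eigenvalues of $-\Delta_\S$ are the numbers $(n-1)\gamma_j^2$, $j\ge0$.

\subsection{The equation}
Embed a neighbourhood of a point of $N$ isometrically in some $\R^m$. Locally, both classes of maps then satisfy
\begin{equation}\label{eq-main}
\dv_g(\lambda^{n-2}DF)=\lambda^n\cH(F,\tau_F)
\end{equation}
weakly. Here $\tau_F$ is the oriented tangent plane, the right side is zero on $S_F$, and $\cH$ is smooth with bounded derivatives of all orders. For $n$-harmonic maps, $\cH$ is the trace over $\tau_F$ of the second fundamental form of $N$. A conformal curve minimizes the integral of the non-negative quantity $n^{-n/2}|DF|^n-\star F^*\omega$, and the first variation adds to $\cH$ the vector dual to $-d\omega(\cdot,\tau_F)$.

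By a \emph{solution} we mean a weakly conformal $C^1$ map into $\R^m$ satisfying \eqref{eq-main}. It is \emph{Euclidean} if $g=g_{euc}$ and $\cH=0$.

\begin{lemma}\label{lem-holder}
Consider solutions on $B(0,1)$ with uniformly bounded $\lambda$, whose data $g$, $g^{-1}$, $\cH$ are uniformly bounded in every $C^k$. Then $DF$ is uniformly bounded in $C^\alpha(B(0,1/2))$ for some $\alpha>0$. On balls where $\lambda\ge c>0$, all derivatives of $DF$ satisfy uniform interior bounds.
\end{lemma}
\begin{proof}
This is standard; compare \cite{Tol}. On a ball of radius $\rho$, let $\bar F$ be the $n$-harmonic replacement of $F$ for the metric frozen at the centre. Monotonicity of the operator bounds the $L^n$-mean of $|DF-D\bar F|$ by $C\rho^{1/(n-1)}$. By Uhlenbeck's estimate \cite{Uhl} for $\bar F$, the mean oscillation of $DF$ on the concentric ball of radius $s$ is at most $C(s/\rho)^{\alpha_0}+C(\rho/s)\rho^{1/(n-1)}$, with $\alpha_0>0$. Take $s=\rho^{1+1/(2n-2)}$ and apply Campanato's criterion. Where $\lambda\ge c$, the system is uniformly elliptic and Schauder theory applies.
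\end{proof}

\subsection{The induced metric}
On $U_F$, a solution is a smooth immersion with mean curvature vector $H=\cH(F,\tau_F)=\operatorname{tr}A$, where $A$ is its second fundamental form in $\R^m$. For a function $f$ and a $g$-unit vector $e$, put
\[
\cR[f](e)=(n-2)\nabla^2f(e,e)+\Delta_gf+(n-2)\big(|df|^2-df(e)^2\big).
\]
Let $f=\log\lambda$. The conformal change formula gives $\cR[f](e)=(\mathrm{Ric}_g-\mathrm{Ric}_{\lambda^2g})(e,e)$. By the Gauss equation, for a $g$-orthonormal basis $(e_i)$,
\begin{equation}\label{eq-gauss}
\cR[f](e)=\mathrm{Ric}_g(e,e)+\lambda^{-2}\sum_i|A(e,e_i)|^2-\langle H,A(e,e)\rangle\ge-\Lambda.
\end{equation}
Here $\Lambda$ is a local bound for $|\mathrm{Ric}_g|+\lambda^2|H|^2/4$. In the Euclidean case, $\Lambda=0$.

We also use cylindrical coordinates $x=e^tv$, $v\in\S$, in which $\nabla$ and $\Delta$ denote the operators of $\S$. Set
\[
w=\log\lambda+t,\qquad V=F_t,\qquad a=e^{-w}A(\partial_t,\cdot).
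\]
Write $a_0=a(\partial_t)$ and $a_1=a|_{T\S}$. For a Euclidean solution the induced metric is $e^{2w}(dt^2+g_\S)$. The Gauss formula, \eqref{eq-main}, and \eqref{eq-gauss} applied on the cylinder give
\begin{gather}
V_t=w_tV-DF[\nabla w]+e^wa_0,\label{eq-c1}\\
\nabla V=w_t\nabla F+V\otimes\nabla w+e^wa_1,\label{eq-c2}\\
V_t+\Delta F+(n-2)\big(w_tV+DF[\nabla w]\big)=0,\label{eq-c3}\\
(n-1)w_{tt}+\Delta w+(n-2)|\nabla w|^2=|a|^2.\label{eq-c4}
\end{gather}

\section{Three spheres and blow-ups}\label{sec-blow}

\begin{lemma}\label{lem-three}
Let $F$ be a non-constant map as in Theorem~\ref{thm-normal}, written in normal coordinates at $p$. For $r<r_0$, with $r_0>0$ locally uniform in $p$, the quantity
\[
\fm(r)=\max_{|x|\le r}\big(\log\lambda(x)+|x|\big)
\]
is a finite, non-decreasing, convex function of $s=\log r-r$. For a non-constant Euclidean solution, $\max_{\overline B(p,r)}\log\lambda$ is convex in $\log r$ as long as the ball lies in the domain.
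\end{lemma}
\begin{proof}
Let $\psi=c_1s(r)+c_2-r$ with $c_1\ge0$. Since $\Delta_gr=(n-1)/r+O(r)$,
\[
\cR[\psi](\partial_r)=(n-1)\psi''+\psi'\Delta_gr=-(c_1+1)\Big(\frac{n-1}r+O(1)\Big)<-\Lambda
\]
for $r<r_0$. At a finite local maximum of $f-\psi$ we would have $df=d\psi$ and $\nabla^2f\le\nabla^2\psi$. Then $\cR[f](\partial_r)<-\Lambda$, contrary to \eqref{eq-gauss}. So $f\le\psi$ on an annulus whenever this holds on its boundary, which gives the convexity.

If $\lambda$ vanishes near $p$, we let $c_1\to\infty$ with the outer boundary value of $\psi$ fixed, and find that $\lambda=0$ on $B(p,r_0)$. Hence the interior of $S_F$ is closed. It is therefore empty, and $\fm$ is finite. In the Euclidean case, use $\psi=c_1\log r+c_2-\varepsilon r$ and let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop-limit}
Let $F_j$ be solutions on balls exhausting $\R^n$, with $F_j(0)=0$ and with $g_j\to g_{euc}$, $\cH_j\to0$ smoothly on compact sets. Suppose that, for some $\nu>0$,
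\[
\max_{|x|\le\rho}\lambda_j\to\rho^\nu\qquad\text{for all }\rho>0.
\]
Then $\nu+1=\gamma_\ell$ for some $\ell\ge2$. A subsequence converges in $C^1_{loc}(\R^n)$ and in $C^\infty_{loc}(\R^n\setminus\{0\})$ to a cone $G$ of order $\ell$ with $\lambda_G=|x|^\nu$.

If each $F_j$ is a conformal curve for a form $\omega_j$ on a submanifold of $\R^m$, and the forms $\omega_j$ converge to a constant form, then $n(\ell-1)$ is even.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-holder}, a subsequence converges in $C^1_{loc}$, and smoothly on $U_G$, to a Euclidean solution $G$ with $\max_{|x|\le\rho}\lambda_G=\rho^\nu$. Put $\gamma=\nu+1$. The function $\phi=w-\gamma t$ of $G$ is non-positive and vanishes somewhere on $\{t=0\}$. On $U_G$, \eqref{eq-c4} gives
\[
(n-1)\phi_{tt}+\Delta\phi+(n-2)\langle\nabla\phi,\nabla\phi\rangle=|a|^2\ge0.
\]
By the strong maximum principle, the closed set $\{\phi=0\}$ is open in the cylinder. Hence $\phi\equiv0$ and $a\equiv0$.

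Now \eqref{eq-c1} reads $V_t=\gamma V$, so $G=e^{\gamma t}h(v)$ because $G(0)=0$. Conformality gives $|h|=1/\gamma$ and $h^*g_{euc}=g_\S$. By \eqref{eq-c3}, $\Delta h=-(n-1)\gamma^2h$. Thus $\gamma=\gamma_\ell$, and $\ell\geq 2$ since $\gamma>1$.

Under the last hypothesis, $\star G^*\omega=\lambda_G^n$ for a constant form $\omega$. Since $DG(-x)=(-1)^{\ell-1}DG(x)$, this forces $(-1)^{n(\ell-1)}=1$.
\end{proof}

\begin{proposition}\label{prop-blow}
Let $F$ be as in Theorem~\ref{thm-normal} and $p\in S_F$. Use normal coordinates at $p$, and translate $\R^m$ so that $F(p)=0$. Then $p$ is isolated in $S_F$, and there is $\ell\geq2$ such that, uniformly as $t\to-\infty$:
\begin{enumerate}
\item all derivatives of $w-\gamma_\ell t$ of positive order tend to zero;
\item $F$ and all its derivatives on the cylinder are $O(e^w)$.
\end{enumerate}
If $F$ is a conformal curve, then $n(\ell-1)$ is even.
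\end{proposition}
\begin{proof}
By Lemma~\ref{lem-three}, the slope of $\fm$ with respect to $s$ tends to some $\nu\in[0,\infty)$ as $r\to0$. Hence $\fm(\rho r)-\fm(r)\to\nu\log\rho$ for each $\rho>0$. The maps
\[
F_r(y)=F(ry)/(re^{\fm(r)})
\]
are solutions whose data tend to the Euclidean data, and $\max_{|y|\le\rho}\lambda_{F_r}\to\rho^\nu$. As $\lambda_{F_r}(0)=0$, Lemma~\ref{lem-holder} gives $\nu\ge\alpha>0$. So Proposition~\ref{prop-limit} applies along every sequence $r_j\to0$, with the same $\ell$. All the claims follow.
\end{proof}

\section{A differential inequality for the frequency}\label{sec-freq}
We treat two settings at once. In the first, $F$ is a Euclidean solution, the centre of the cylindrical coordinates is arbitrary, and we put $\varrho=0$. In the second, we are in the situation of Proposition~\ref{prop-blow}, $t$ is very negative, and we put $\varrho=e^t$.

In the second setting, $g=e^{2t}(dt^2+g_t)$, where $g_t-g_\S$ and its derivatives are $O(e^{2t})$. Also $H$ is bounded and $e^w=O(e^t)$. By Proposition~\ref{prop-blow}, the identities \eqref{eq-c1}--\eqref{eq-c3} then hold up to errors $O(e^w\varrho)$, and \eqref{eq-c4} holds up to $O(\varrho)$.

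Define
\[
\mu(t)=\frac1n\log\int_\S e^{nw}\,dv,\qquad [\phi]=\int_\S\phi\,e^{n(w-\mu)}\,dv.
\]
Then $\mu'=[w_t]$, and $\mu'-1$ is the frequency function of \cite{Iko}. Set
\[
\eta^2=\frac1{n-1}\big[\,|a|^2+2|\nabla w|^2\,\big]+n\big[(w_t-\mu')^2\big],\qquad \delta^2=\eta^2+\varrho.
\]

\begin{proposition}\label{prop-loj}
Let $\gamma=\gamma_\ell$. There is $\theta=\theta(n,\ell)>0$ with the following property. If $\lambda>0$ and $|w_t-\gamma|+|\nabla w|\le\theta$ on $\{t\}\times\S$, then at this value of $t$,
\[
\mu''=\eta^2+O(\varrho),\qquad \|\partial_t(e^{-\mu}V)\|_2\le C\delta,\qquad |\mu'-\gamma|\le C\delta^2.
\]
In the Euclidean setting, $C=C(n,\ell)$.
\end{proposition}
\begin{proof}
We have $\mu''=[w_{tt}]+n[(w_t-\mu')^2]$ and, integrating by parts, $[\Delta w]=-n[|\nabla w|^2]$. So \eqref{eq-c4} gives the first claim.

Write $\beta=\mu'$, $\hat V=e^{-\mu}V$, and $\hat F=e^{-\mu}F$. The oscillation of $w$ on $\S$ is bounded, so $e^{w-\mu}$ is comparable to $1$. Together with the Poincar\'e inequality, this gives
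\begin{equation}\label{eq-small}
\|a\|_2+\|\nabla w\|_2+\|w_t-\beta\|_2+\|w-\mu\|_2\le C\delta.
\end{equation}
Hence \eqref{eq-c1}, \eqref{eq-c2}, and \eqref{eq-c3} yield in turn
\[
\|\partial_t\hat V\|_2\le C\delta,\qquad\|\nabla\hat V-\beta\nabla\hat F\|_2\le C\delta,\qquad\|\Delta\hat F+(n-1)\beta\hat V\|_2\le C\delta.
\]
The first of these is the second claim. The other two show that $\hat V$ is an approximate eigenfunction:
\begin{equation}\label{eq-eigen}
\|\Delta\hat V+(n-1)\beta^2\hat V\|_{H^{-1}(\S)}\le C\delta.
\end{equation}

The point is that its Rayleigh quotient is accurate to \emph{second} order. The three terms on the right of \eqref{eq-c2} are mutually orthogonal, and $|V|=e^w$. Therefore
\[
\int_\S|\nabla\hat V|^2-(n-1)\beta^2|\hat V|^2=(n-1)\int_\S e^{2(w-\mu)}(w_t^2-\beta^2)+O(\delta^2).
\]
Write $w_t^2-\beta^2=2\beta(w_t-\beta)+(w_t-\beta)^2$. Since $[w_t-\beta]=0$, \eqref{eq-small} gives
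\[
\int_\S e^{2(w-\mu)}(w_t-\beta)=\int_\S\big(e^{2(w-\mu)}-e^{n(w-\mu)}\big)(w_t-\beta)=O(\delta^2).
\]
Consequently,
\begin{equation}\label{eq-rayleigh}
\int_\S|\nabla\hat V|^2-(n-1)\beta^2|\hat V|^2=O(\delta^2).
\end{equation}

Let $V^\perp$ be the part of $\hat V$ orthogonal to the harmonics of degree $\ell$. As $|\beta-\gamma|\le\theta$, for small $\theta$ we have $|\gamma_j^2-\beta^2|\ge c(1+\gamma_j^2)$ for all $j\ne\ell$. So \eqref{eq-eigen} gives $\|V^\perp\|_{H^1}\le C\delta$. Inserting this in \eqref{eq-rayleigh}, we obtain $(\gamma^2-\beta^2)\|\hat V\|_2^2=O(\delta^2)$. Since $|\hat V|$ is comparable to $1$, the third claim follows.
\end{proof}

\section{A calibration on spherical harmonics}\label{sec-cal}
In this section $\ell\ge2$ is fixed, $\gamma=\gamma_\ell$, and $n$ is large with $n(\ell-1)$ even. \emph{Unless indicated, constants depend only on $\ell$.}

\subsection{The form}
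Let $\sP$ be the space of homogeneous harmonic polynomials of degree $\ell$ on $\R^n$. We view homogeneous polynomials as symmetric tensors, so $P(x)=\langle P,x^{\otimes\ell}\rangle$, and we write $\iota_uP$ for contraction with a vector $u$.

For $v\in\S$, define $Y(v)\in\sP$ by $\langle Y(v),P\rangle=P(v)$. The number $y=|Y(v)|$ does not depend on $v$. We have $\langle Y(v),Y(e)\rangle=y^2K(\langle v,e\rangle)$, where $K$ is the Gegenbauer polynomial with $K(1)=1$ and $K'(1)=\gamma^2$. As a polynomial, $Y(e)$ is the harmonic projection of $\langle e,x\rangle^\ell$. The explicit formula for this projection gives
\[
y=1+O(1/n),\qquad\gamma^2=\ell+O(1/n),\qquad K(t)=t^\ell+O(1/n),
\]
the last one coefficientwise.

The standard cone is $G_\ell(rv)=r^\gamma Y(v)/(\gamma y)$. Its differential $L_v=DG_\ell(v)$ is a linear isometry of $\R^n$ onto an oriented plane $\tau_v\subset\sP$. The adjoint is
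\begin{equation}\label{eq-adjoint}
L_v^*P=\frac1{\gamma y}\big(DP(v)+(\gamma-\ell)P(v)v\big),
\end{equation}
where $DP$ is the Euclidean gradient. Define an $SO(n)$-invariant $n$-form on $\sP$ by
\[
\Phi(P_1,\dots,P_n)=\int_\S\det(L_v^*P_1,\dots,L_v^*P_n)\,dv.
\]
The value $\Phi_0=\Phi(\tau_e)$ does not depend on $e\in\S$.

\begin{theorem}\label{thm-comass}
If $n$ is large enough, then $\Phi_0>0$ and $\Phi$ has comass $\Phi_0$.
\end{theorem}

We compare all quantities with $I_n=\int_\S|v_1|^{(\ell-1)n}\,dv$. Since $\{|v_1|\ge1/2\}$ has measure at least $c^n$, we have $I_n\ge c^n$. Fix $t_0=t_0(\ell)\in(0,1)$ so small that $(2t_0)^{n-2}\le2^{-n}I_n$ for large $n$.

\begin{lemma}\label{lem-kernel}
Let $e,v\in\S$ and $t=\langle e,v\rangle$. Then $L_v^*L_e=\kappa I+E_v$, where $\kappa=t^{\ell-1}+O(1/n)$, $|\kappa|\le1$, and $|E_v|\le C$. Moreover, $\Phi_0\ge cI_n$.
\end{lemma}
\begin{proof}
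Differentiate $K(\langle v,e\rangle)$ in $v$ and $e$. We find that the contraction $L_v^*L_e$ acts on $\{e,v\}^\perp$ as the scalar $\kappa=K'(t)/\gamma^2$ and preserves the span of $e$ and $v$. So $E_v$ has rank at most two. With $t=\cos\vartheta$ and $k(\vartheta)=K(\cos\vartheta)$, the determinant on that span is $(k'^2-kk'')/\gamma^2=t^{2\ell-2}+O(1/n)$. Thus
\[
\det L_v^*L_e=\big(t^{\ell-1}+O(1/n)\big)^{n-2}\big(t^{2\ell-2}+O(1/n)\big).
\]
For $|t|\ge t_0$, this is positive, by parity, and comparable to $|t|^{(\ell-1)n}$. For $|t|<t_0$, both quantities are at most $2^{-n}I_n$ in absolute value. Integrating in $v$ gives the last claim.
\end{proof}

Now let $P_1,\dots,P_n\in\sP$ be orthonormal, and let $\xi=P_1\wedge\dots\wedge P_n$. Put
\[
\Psi(v)=\sum_i|L_v^*P_i|^2\le n.
\]
Let $e$ be a maximum point of $\Psi$, and write $\Psi(e)=n-d$. Thus $d$ measures the distance from $\xi$ to the nearest tangent plane. We use the inequality $|\det B|\le(|B|^2/n)^{n/2}$ for real or complex $n\times n$ matrices $B$.

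\subsection{Planes far from the tangent planes}
\begin{lemma}\label{lem-far}
Let $\varepsilon\in(0,1)$. If $d\ge\varepsilon n$ and $n\geq n_1(\varepsilon,\ell)$, then $|\Phi(\xi)|\le\Phi_0$.
\end{lemma}
\begin{proof}
Write $P=(P_1,\dots,P_n)$. Since $\sum_iP_i(v)^2\le y^2$, \eqref{eq-adjoint} gives
\[
\sqrt{\Psi(v)}=|DP(v)|/(\gamma y)+O(1).
\]
The quadratic form $Q(u)=\sum_i|\iota_uP_i|^2$ has trace $n$. Given $\delta>0$, let $\pi$ be the orthogonal projection onto the span of its eigenvectors with eigenvalue greater than $\delta^2n$. The rank of $\pi$ is at most $\delta^{-2}$. Replacing $v$ by $\pi v$ in one tensor slot at a time,
\[
|DP(v)-DP(\pi v)|\le C\sqrt{Q(v-\pi v)}\le C\delta\sqrt n.
\]
As $DP$ is homogeneous of degree $\ell-1$ and $\Psi\le(1-\varepsilon)n$, it follows that
\[
\sqrt{\Psi(v)/n}\le\sqrt{1-\varepsilon}\,|\pi v|^{\ell-1}+C\delta+Cn^{-1/2}.
\]
If $\pi$ has rank $D\geq1$ and $q=(\ell-1)n$, then
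\[
\int_\S|\pi v|^q\,dv=I_n\Big(\int_{\S^{D-1}}|u_1|^q\,du\Big)^{-1}\le C(\delta)\,q^{\delta^{-2}}I_n.
\]
Recall that $I_n^{1/n}\ge c$. Choosing first $\delta$ small and then $n$ large, Minkowski's inequality gives $\|\sqrt{\Psi/n}\|_n\le(1-\varepsilon/4)I_n^{1/n}$. Hence $|\Phi(\xi)|\le(1-\varepsilon/4)^nI_n$, which is at most $\Phi_0$ for large $n$.
\end{proof}

\subsection{Planes near a tangent plane}
Suppose that $0<d\le n/2$. Write $P_i=L_eu_i+W_i$ with $u_i\in\R^n$ and $W_i\perp\tau_e$. Then
\begin{equation}\label{eq-uW}
\sum_iu_i\otimes u_i\le I,\qquad\sum_i|u_i|^2=n-d,\qquad\sum_i|W_i|^2=d.
\end{equation}
We study the polynomial
\[
\varphi(z)=\Phi(L_eu_1+zW_1,\dots,L_eu_n+zW_n),\qquad z\in\mathbb C.
\]

Under the stabilizer $SO(n-1)$ of $e$, the space $\sP$ splits into pairwise inequivalent irreducible summands $\sP_0,\dots,\sP_\ell$, where $\sP_j$ is isomorphic to the space of harmonics of degree $j$ on $\R^{n-1}$. Here $\tau_e=\sP_0\oplus\sP_1$, and $\dim\sP_j\ge cn^2$ for $j\ge2$. In particular, $\Lambda^{n-1}\tau_e\otimes\tau_e^\perp\cong\tau_e\otimes\tau_e^\perp$ has no non-zero invariant vector. Therefore
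\begin{equation}\label{eq-phi0}
\varphi'(0)=0,\qquad|\varphi(0)|=\Phi_0|\det(u_1,\dots,u_n)|\le\Phi_0e^{-d/2}.
\end{equation}

\begin{lemma}\label{lem-near}
There is $\theta_0=\theta_0(\ell)>0$ such that $|\varphi(z)|\le Ce^{-d/2}\Phi_0$ whenever $|z|\le\theta_0\sqrt{n/d}$.
\end{lemma}
\begin{proof}
Write $v=te+\sqrt{1-t^2}\,u$, with $u$ in the unit sphere $\S'$ of $e^\perp$. We have
\[
\Psi_z(v):=\sum_i|L_v^*(L_eu_i+zW_i)|^2=\Psi_U+2\operatorname{Re}(z)X+|z|^2\Psi_W,
\]
where $\Psi_U=\sum|L_v^*L_eu_i|^2$, $X=\sum\langle L_v^*L_eu_i,L_v^*W_i\rangle$, and $\Psi_W=\sum|L_v^*W_i|^2$.

\emph{Step 1: pointwise bounds.} By \eqref{eq-uW}, $\sum|E_vu_i|^2\le C$ and $\sum\langle u_i,v\rangle^2\le1$. The operator $L_v^*L_e$ is a contraction that is scalar on $\{e,v\}^\perp$ and preserves the complement. Hence
\[
\Psi_U\le(n-d)\kappa^2+2\le(n-d)t^{2\ell-2}+C.
\]
Let $T=\sum_i\partial_{u_i}W_i$. This is a harmonic polynomial of degree $\ell-1$ whose tensor norm satisfies $|T|\le\ell\sqrt{nd}$. By Lemma~\ref{lem-kernel}, \eqref{eq-adjoint}, and the inequality $\sum W_i(v)^2\le y^2\Psi_W$,
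\[
|X|\le C|T(v)|+C\sqrt{\Psi_W}.
\]
Put $Z=|z||T(v)|+|z|^2\Psi_W$ and $t_*=\max(|t|,t_0)$. Then $\Psi_z\le(n-d)t_*^{2\ell-2}+C(1+Z)$, and so
\begin{equation}\label{eq-point}
(\Psi_z/n)^{n/2}\le e^{-d/2}\,t_*^{(\ell-1)n}\,e^{C_1(1+Z)}.
\end{equation}

\emph{Step 2: the choice of $e$.} Since $L_e^*W_i=0$, we have $W_i(e)=0$ and $DW_i(e)=0$. Hence $T(e)=0$. At $v=e$, the functions $\Psi$ and $\Psi_U$ are maximal on $\S$ and $\Psi_W$ is minimal. So the spherical gradient of $X$ vanishes at $e$. By \eqref{eq-adjoint}, this gradient is $(\gamma y)^{-1}$ times the spherical gradient of $T$. By homogeneity, $DT(e)=0$.

This has two consequences. First, the average of $T$ over $SO(n-1)$ is a zonal harmonic vanishing at $e$, so it is zero. Thus $T$ has mean zero in $u$ for every $t$. Second, when $DT(v)$ is expanded multilinearly in $e$ and $u$, every non-zero term contains $u$. Thus $|DT(v)|\le C|\iota_uT|$.

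\emph{Step 3: concentration in $u$.} Fix $t$. For Lipschitz $\phi$ on $\S'$ and $p\ge2$,
\begin{equation}\label{eq-conc}
\Big\|\phi-\int_{\S'}\phi\Big\|_p\le C\sqrt{p/n}\,\|\nabla\phi\|_p
\end{equation}
with an absolute constant. This is the moment inequality of Aida and Stroock \cite{AS}, applied with the logarithmic Sobolev inequality on the sphere \cite{MW}.

The function $u\mapsto|\iota_uT|$ is $|T|$-Lipschitz and has mean square at most $|T|^2/(n-1)$. By \eqref{eq-conc}, its $L^p$-norm is at most $C\sqrt{pd}$. Step 2 and a second use of \eqref{eq-conc} give
\[
\|T(v)\|_p\le Cp\sqrt{d/n}.
\]
The operator $\int_{\S'}L_vL_v^*\,du$ is non-negative, has trace $n$, and commutes with $SO(n-1)$. On each $\sP_j$ with $j\ge2$ it is therefore a scalar of size at most $C/n$. Thus $\int_{\S'}\Psi_W\le Cd/n$. By \eqref{eq-adjoint}, $\sqrt{\Psi_W}$ is $C\sqrt d$-Lipschitz, so \eqref{eq-conc} gives
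\[
\|\Psi_W\|_p=\|\sqrt{\Psi_W}\|_{2p}^2\le Cpd/n.
\]
Altogether, $\|Z\|_p\le Cp\theta_0$ for all $p\geq1$, provided $|z|\sqrt{d/n}\le\theta_0\le1$. For small $\theta_0$, summing the exponential series gives $\int_{\S'}e^{C_1Z}\,du\le2$.

Finally, $\int_\S t_*^{(\ell-1)n}\,dv\le2I_n\le C\Phi_0$. Since $|\varphi(z)|\le\int_\S(\Psi_z/n)^{n/2}\,dv$, the claim follows from \eqref{eq-point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comass}]
Let $\varepsilon=\min(\theta_0^2,1/2)$. If $d\ge\varepsilon n$, apply Lemma~\ref{lem-far}. If $d=0$, then $\xi=\pm\tau_e$. Otherwise, the disc in Lemma~\ref{lem-near} has radius greater than one, and $\varphi-\varphi(0)$ vanishes to second order at $0$. The Schwarz lemma and \eqref{eq-phi0} give
\[
|\Phi(\xi)|=|\varphi(1)|\le\Phi_0e^{-d/2}\Big(1+\frac{Cd}n\Big).
\]
The right side is at most $\Phi_0$ once $n\ge2C$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

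\subsection{Proof of Theorem~\ref{thm-normal}}
Proposition~\ref{prop-blow} gives the discreteness, the integer $\ell$, and the parity condition. It also shows that Proposition~\ref{prop-loj} applies for all very negative $t$, and that $\mu'\to\gamma=\gamma_\ell$. Integrating $\mu''=\eta^2+O(e^t)$, we see that $E(t)=\int_{-\infty}^t\delta^2$ is finite and
\[
\mu'-\gamma=E+O(e^t).
\]
Therefore $E\le C\delta^2=CE'$. It follows that $E(t)\le Ce^{4\varepsilon t}$ for some $\varepsilon\in(0,1/4)$.

In particular, $\mu=\gamma t+c+O(e^{4\varepsilon t})$ for some $c\in\R$. By the Cauchy--Schwarz inequality on unit intervals, $\int_{-\infty}^t\delta\le Ce^{2\varepsilon t}$. Proposition~\ref{prop-loj} now shows that $e^{-\mu}V$ converges in $L^2(\S)$ at the rate $e^{2\varepsilon t}$, and hence so does $e^{-\gamma t}V$. Since $F=\int_{-\infty}^tV$, there is $h\in L^2(\S,\R^m)$ with
\[
\|e^{-\gamma t}F(t,\cdot)-h\|_2\le Ce^{2\varepsilon t}.
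\]

By Proposition~\ref{prop-blow}~(2), all derivatives of $e^{-\gamma t}F$ are bounded, so $h$ is smooth. On cylinders of unit length we have $\|\phi\|_{C^j}\le C\|\phi\|_{L^2}^{1/2}\|\phi\|_{C^k}^{1/2}$ for $k=k(j,n)$ large. Hence every derivative of $e^{-\gamma t}F-h$ is $O(e^{\varepsilon t})$. This is the asserted estimate in $\R^m$, with $G(rv)=r^\gamma h(v)$.

The map $G$ is a positive multiple of a blow-up limit of $F$. So it is a cone of order $\ell$, and it takes values in $T_{F(p)}N$. Passing to normal coordinates on $N$ changes $F$ by a term whose $j$th derivatives are $O(|x|^{2\gamma-j})$, which is within the error. The expansion itself determines $\ell$ and $G$. \qed

\subsection{Proof of Theorem~\ref{thm-reg}}
Near a singular point of order $\ell$, Theorem~\ref{thm-normal} gives $|D^jF|\le C_j|x|^{\gamma_\ell-j}$ for all $j$. Hence $F\in\cC^{\gamma_\ell}$ there. If $F$ were in $C^{\lceil\gamma_\ell\rceil}$, or in $\cC^\sigma$ with $\sigma>\gamma_\ell$, Taylor's theorem would force $G$ to be a homogeneous polynomial of degree $\gamma_\ell$. This is impossible, because $\gamma_\ell<\ell$ and $h$ is orthogonal on $\S$ to all polynomials of degree less than $\ell$. This proves (2). Part (1) follows, since $F$ is smooth on $U_F$, and since $\ell\ge3$ for conformal curves when $n$ is odd.

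For (3), we may assume that $\lambda\le1$ and that $F$ is non-constant. Fix $x\in B(0,1)\cap U_F$ and let
\[
\fm(t)=\max_{\overline B(x,e^t)}\log\lambda,\qquad t\le0.
\]
This function is convex and non-decreasing by Lemma~\ref{lem-three}. Let $t_x$ be the largest $t\le0$ with $\fm(t)\le\log\lambda(x)+1$, and let $\rho_x=e^{t_x}$. By Lemma~\ref{lem-holder} and scaling, there is $c\in(0,1)$ such that
\begin{equation}\label{eq-scale}
|\lambda/\lambda(x)-1|\le\tfrac12\quad\text{and}\quad|D^jF|\le C\lambda(x)\rho_x^{1-j}\quad(1\le j\le3)
\end{equation}
on $B(x,c\rho_x)$. We claim that
\begin{equation}\label{eq-claim}
\lambda(x)\le C\rho_x^{\sigma-1}.
\end{equation}
This is clear if $t_x=0$. Otherwise, \eqref{eq-scale} and convexity give $\fm'\ge c_0$ on $(t_x,0)$, where $c_0=c_0(n,m)>0$ and $\fm'$ is the right derivative. Since $\log\lambda(x)\le\fm(t_x)$ and $\fm(0)\le0$, it suffices to prove
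\begin{equation}\label{eq-deficit}
\int_{t_x}^0(\sigma-1-\fm')_+\,dt\le C.
\end{equation}

Consider a sequence of maps in the class at hand for which the functions $\fm'$ converge uniformly to some $\nu>0$ on intervals of length tending to infinity. Rescale the maps at the midpoints of these intervals. Proposition~\ref{prop-limit} and the compactness of the set of calibrations in $\Lambda^n\R^m$ give a limit cone, of degree $\nu+1\geq\sigma$. Arguing by contradiction, we obtain two facts, with constants depending only on $n$ and $m$.
\begin{enumerate}
\item[(a)] There are $\theta_1>0$ and $L>0$ such that, if $\sigma-1-\theta_1\le\fm'\le\sigma-1$ on $[t-L,t+L]$, then Proposition~\ref{prop-loj} applies at $t$ with $\gamma=\sigma$.
\item[(b)] The interval on which $c_0\le\fm'\le\sigma-1-\theta_1$ has length at most $C$. Indeed, $\fm'$ is monotone, so a long such interval contains a long subinterval on which $\fm'$ is almost constant.
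\end{enumerate}
Let $J$ be the interval $\{\sigma-1-\theta_1\le\fm'\le\sigma-1\}$ with a piece of length $L$ removed from each end. On $J$ we have $|\mu'-\sigma|\le\theta$ and $|\mu'-\sigma|\le C\mu''$. Hence $\int_J|\mu'-\sigma|\le C$. Also $|\mu-t-\fm|\le C$ on $J$, because there the maximum defining $\fm$ is attained on the boundary sphere and $w$ has bounded oscillation. Thus $\int_J(\sigma-1-\fm')\le C$. Together with (b), this proves \eqref{eq-deficit} and \eqref{eq-claim}.

Let $k=\lceil\sigma\rceil-1\le2$. By \eqref{eq-scale} and \eqref{eq-claim}, $|D^jF|\le C\rho_x^{\sigma-j}$ on $B(x,c\rho_x)$ for $1\le j\le k+1$. Take $x,x'\in B(0,1)\cap U_F$ with $\rho_x\ge\rho_{x'}$. If $|x-x'|<c\rho_x$, use the bound on $D^{k+1}F$. Otherwise use the bound on $D^kF$ at both points. In either case,
\[
|D^kF(x)-D^kF(x')|\le C|x-x'|^{\sigma-k}.
\]
As $U_F$ is dense and $F\in C^k$ by (1), this proves (3). \qed

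\begin{remark}
The coassociative curve of \cite[Theorem~1.4]{Iko} is homogeneous of degree $4=\gamma_6$. It is described there as real-analytic, but Theorem~\ref{thm-reg}~(2) shows that it lies in $C^{3,1}_{loc}\setminus C^4$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-sharp}}
A cone of order $\ell\geq2$ is $C^1$ and weakly conformal, and it satisfies \eqref{eq-c3} away from the origin. The field $\lambda^{n-2}DG$ is continuous, so the equation holds weakly across the origin. With Theorem~\ref{thm-reg}~(2), this proves (1).

In (2), the parity condition is necessary by Theorem~\ref{thm-normal}. If it holds and $n$ is large, then $\omega=\Phi/\Phi_0$ is a calibration by Theorem~\ref{thm-comass}. Since $DG_\ell(rv)=r^{\gamma_\ell-1}L_v$, we have $\star G_\ell^*\omega=\lambda^n$.

For (3) and large $n$, use (2) with $\ell=2$ or $\ell=3$. For $n=3$, the associative curve of \cite[Theorem~1.4]{Iko} is homogeneous of degree $\sqrt6=\sigma_3$.

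For $n=4$, we use the first Pontryagin form on $\R^{3\times3}$. With $\{AB\}=AB^T-BA^T$, it is
\[
\phi(A_1,\dots,A_4)=-\tfrac12\operatorname{tr}\big(\{A_1A_2\}\{A_3A_4\}+\{A_3A_1\}\{A_2A_4\}+\{A_2A_3\}\{A_1A_4\}\big).
\]
Gluck, Mackenzie, and Morgan \cite{GMM} proved that its comass is $\sqrt{3/2}$; see \cite[Section~2]{CL} for this normalization.

Let $h\colon\S^3\to SO(3)\subset\R^{3\times3}$ be the double cover. Its entries are harmonics of degree two, $|h|^2=3$, and $h^*g_{euc}=8g_{\S^3}$. So $G(rv)=r^{\sqrt{8/3}}h(v)$ is a cone of order two. Let $J_1,J_2,J_3$ be the standard basis of $\mathfrak{so}(3)$, with $[J_1,J_2]=J_3$ cyclically. The tangent plane of the cone at $I$ has the orthonormal basis $I/\sqrt3,J_1/\sqrt2,J_2/\sqrt2,J_3/\sqrt2$. On this basis each of the three terms of $\phi$ contributes $1/\sqrt6$, for a total of $\sqrt{3/2}$. As $\phi$ is invariant under left multiplication by $SO(3)$, the map $G$ is a conformal curve for one of the calibrations $\pm\sqrt{2/3}\,\phi$. Its degree is $\sigma_4$. \qed

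\subsection{Proof of Theorem~\ref{thm-count}}
In this subsection, gradients are Euclidean and spheres carry surface measure. Let $f=\log\lambda$. Taking $e=\nabla f/|\nabla f|$ in \eqref{eq-gauss} gives
\[
\Delta_nf:=\dv(|\nabla f|^{n-2}\nabla f)\ge0\qquad\text{on }U_F.
\]
This link between Ricci curvature and the $n$-Laplacian appears in Ma and Qing \cite{MQ}. Iliashenko \cite{Ili} combines it with Wolff potential estimates to prove discreteness. The normal form adds the exact mass of each singular point. Indeed, near $p\in S_F$ we have $\nabla f=\cN_F(p)(x-p)/|x-p|^2+o(1/|x-p|)$. Hence, with $\mathbf n$ the outer normal,
\begin{equation}\label{eq-flux}
\lim_{s\to0}\int_{\partial B(p,s)}|\nabla f|^{n-2}\langle\nabla f,\mathbf n\rangle=|\S|\,\cN_F(p)^{n-1}.
\end{equation}

For (1), the function $u=\sup_{B(x,10r)}f-f$ is non-negative and $n$-superharmonic on $B(x,10r)$. By \eqref{eq-flux}, its Riesz measure $\varsigma=-\Delta_nu$ has an atom of mass $|\S|\cN_F(p)^{n-1}$ at each $p\in S_F$. The lower bound of Kilpel\"ainen and Mal\'y \cite[Theorem~1.6]{KM} states that a non-negative $n$-superharmonic function on $B(z,3R)$ satisfies
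\[
u(z)\ge c(n)\int_0^R\varsigma(B(z,s))^{1/(n-1)}\frac{ds}s.
\]
Let $z$ maximize $f$ on $\overline B(x,r)$, and take $R=3r$. Since $B(x,r)\subset B(z,s)$ for $s\geq2r$, we obtain $u(z)\ge c\,\varsigma(B(x,r))^{1/(n-1)}$. This is (1).

For (2), we adapt the comparison of masses familiar from pluripotential theory. Assume that $p_0=0\in U_F$. Let $b'>b$, $\psi=b'\log|x|$, and let $p_1,\dots,p_q\in S_F$ be distinct. For small $s$, put $D=\R^n\setminus\bigcup_{j=0}^q\overline B(p_j,s)$ and
\[
\chi=\min\{1,(f-\psi+L)_+\},
\]
where $L$ is so large that $\chi=1$ on $\partial D$. Since $f-\psi\to-\infty$ at infinity and at singular points, $\chi$ is Lipschitz on $\overline D$ with compact support in $\overline D\cap U_F$.

The field $\mathcal X=|\nabla f|^{n-2}\nabla f-|\nabla\psi|^{n-2}\nabla\psi$ satisfies $\dv\mathcal X\ge0$ on $D\cap U_F$. By monotonicity, $\langle\mathcal X,\nabla\chi\rangle\ge0$. Therefore
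\[
0\le\int_D\dv(\chi\mathcal X)=-\sum_{j=0}^q\int_{\partial B(p_j,s)}\langle\mathcal X,\mathbf n\rangle.
\]
Letting $s\to0$ and using \eqref{eq-flux} gives $\sum_{j=1}^q\cN_F(p_j)^{n-1}\le(b')^{n-1}$. Since $b'>b$ and the points were arbitrary, (2) follows. \qed

\end{document}
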